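\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\der}{\partial}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[Loss of regularity in Euler-Poisson reconstruction]
{Loss of regularity in the reconstruction problem for the multidimensional Euler-Poisson system}
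\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reconstruction problem of cosmology asks for a potential flow of the pressureless self-gravitating Euler-Poisson system with prescribed initial and final densities. It is known to have a unique variational solution, and when gravity is switched off, smooth positive densities always give a smooth solution. We prove that this regularity is lost under gravity in every dimension $d\ge 2$. For any time interval and any positive gravitational coupling, we construct a positive real analytic density on the torus which cannot be reached from the uniform density by a potential flow with bounded density and continuous velocity. The proof uses a cancellation between the mass equation and the Poisson equation. It determines the gravitational field inside a void precisely enough to show that the tidal force there is incompatible with a continuous flow.
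\end{abstract}

\maketitle

\section{Introduction and Main Results}
\subsection{Preliminary}

Cold matter moving under its own gravity is described by the \emph{pressureless Euler-Poisson system}
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\rho_t+\Div(\rho\bu)=0,\\
&(\rho\bu)_t+\Div(\rho\bu\otimes\bu)=-g(t)\rho\nabla\Phi,\\
&\Delta\Phi=\rho-1,
\end{aligned}
\right.
\end{equation}
which we pose on $[0,T]\times\T^d$, with $\T^d=\R^d/\Z^d$. Here $\rho$ is the density divided by its mean, $\bu$ is the velocity, and $\Phi$ is the gravitational potential, normalized to have mean zero. The coupling $g$ is a given smooth positive function on $[0,T]$. A constant $g$ corresponds to a static background. An expanding universe also leads to \eqref{EP}, with $g$ proportional to the scale factor, if one uses comoving coordinates and a suitable time variable.

For a \emph{potential flow} $\bu=\nabla\vphi$, the momentum equation reduces to Bernoulli's law, and \eqref{EP} becomes
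\begin{align}
\label{mass}
&\rho_t+\Div(\rho\nabla\vphi)=0,\\
\label{bernoulli}
&\vphi_t+\tfrac12|\nabla\vphi|^2+g\Phi=0,\\
\label{poisson}
&\Delta\Phi=\rho-1.
\end{align}
The early universe was almost uniform, and the present density can be observed. The \emph{reconstruction problem} (cf. \cite{Peebles,FMMS,BFH}) is to recover the motion from these two pieces of information, that is, to solve \eqref{mass}--\eqref{poisson} with
\begin{equation}\label{bc}
\rho(0,\cdot)=1,\qquad \rho(T,\cdot)=\rho_T.
\end{equation}
The equations \eqref{mass}--\eqref{poisson} are the optimality conditions for the action
\begin{equation}\label{action0}
\frac12\int_0^T\!\!\int_{\T^d}\bigl(\rho|\bu|^2+g|\nabla\Phi|^2\bigr)\,dx\,dt,
\end{equation}
which is convex in $(\rho,\rho\bu)$. For constant $g$, Loeper \cite{Loeper1} proved that \eqref{action0} has a unique minimizer with given end densities, that it is a weak solution, and that it agrees with any smooth solution. He also obtained some regularity for $0<t<T$, including a local bound for the density.

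It is natural to ask whether the minimizer is smooth when $\rho_T$ is smooth and positive. For $g=0$, which is the approximation used in the computations of \cite{FMMS}, the problem is optimal transport with quadratic cost. The answer is then affirmative, by the theory of Caffarelli \cite{Caf} and its periodic version \cite{Cor}. For a general \emph{prescribed} cost, regularity is governed by the condition of Ma, Trudinger and Wang \cite{MTW}, and Loeper \cite{Loeper2} showed that discontinuous optimal maps occur when it fails. Lee and McCann \cite{LM} studied this condition for the action of a prescribed potential. Liu and Loeper \cite{LL} proved regularity for a time-discrete variant of the reconstruction problem, under related structural conditions on the interaction. As far as we know, the question has remained open for the Euler-Poisson system itself when $d\ge2$.

Two difficulties prevent a direct use of \cite{Loeper2}. First, the cost depends on the solution. The system is invariant under dilations of space, so a rearrangement of mass on a small scale changes $D^2\Phi$ by an amount of order one, which overwhelms the fourth order effect used in \cite{Loeper2}. Second, the initial density is uniform, so there is no empty region in which to place test particles.

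Our energy estimate parallels an idea of Bae, Duan and Xie \cite{BDX} for steady subsonic flow; see also \cite{BDX2}. They test the mass equation with the perturbation of $\vphi$, and the Poisson equation with the perturbation of $\Phi$. On adding, the coupling terms cancel, and an $H^1$ estimate about a one dimensional flow of arbitrary size remains. We use an analogous cancellation in space-time, about a one dimensional flow in which a void opens.

\subsection{Main theorem}

Let $\theta$ and $\lambda$ be defined by
\begin{equation}\label{theta}
\ddot\theta=g\theta,\quad\theta(0)=0,\quad\theta(T)=1,\qquad \lambda(t)=1-\frac tT,
\end{equation}
and set $\kappa=\dot\theta(0)$. The function $\theta$ is convex and increasing, and $\kappa>0$. In particular $\dot\theta$ and $\theta/t$ are bounded above and below by positive constants. One dimensional flows are explicit, as observed by Zel'dovich \cite{Zel}.

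\begin{proposition}[One dimensional flow]\label{prop-1d}
Let $L>0$, and let $Y:\R\to\R$ be nondecreasing, with $Y(a)-a$ of period $2L$ and mean zero. For $0<t<T$, write $x\in\R$ in the unique form
\[
x=(1-\theta)a+\theta y,\qquad Y(a-)\le y\le Y(a+),
\]
and set $w(t,x)=\dot\theta\,(y-a)$. Then there are bounded functions $\phi$ and $P$, of period $2L$ in $x$, with the following properties:
\begin{itemize}
\item[(a)] $\phi$ is Lipschitz on $[0,T]\times\R$ and $C^1$ for $0<t<T$, and
\[
\phi_x=w,\qquad P_x=a-x,\qquad \phi_t+\tfrac12\phi_x^2+gP=0;
\]
\item[(b)] the paths $X_1(t,a)=(1-\theta)a+\theta Y(a)$ are integral curves of $w$, and $P_{xx}+1$ is the image of Lebesgue measure under $X_1(t,\cdot)$.
\end{itemize}
If $d=1$ and $\rho_T$ is smooth and positive with mean one, then \eqref{mass}--\eqref{bc} has a smooth solution.
\end{proposition}

In higher dimensions we ask for much less than smoothness.

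\begin{definition}[Regular solution]\label{def-reg}
A solution of \eqref{mass}--\eqref{bc} on a flat torus $\Om$ is called regular if $\vphi\in C^1([0,T]\times\Om)$, and $\rho$ is bounded, nonnegative and weakly continuous in $t$. The equations \eqref{mass} and \eqref{poisson} are understood in the sense of distributions, and \eqref{bernoulli} pointwise.
\end{definition}

For such a solution, $\Phi$ and $\nabla\Phi$ are continuous on $[0,T]\times\Om$.

\begin{problem}\label{problem1}
Let $d\ge2$, and let $\rho_T$ be smooth and positive with mean one. Does \eqref{mass}--\eqref{bc} always have a regular solution?
\end{problem}

We answer this question in the negative.

\begin{theorem}\label{theorem1}
Fix $d\ge2$, $T>0$ and a smooth function $g>0$ on $[0,T]$. There exists a real analytic function $\rho_T>0$ on $\T^d$, with mean one, such that \eqref{mass}--\eqref{bc} has no regular solution. In particular, no minimizer of \eqref{action0} with these end densities is a classical solution.

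The function $\rho_T$ can be chosen to depend only on $(x_1,x_2)$, and to be arbitrarily close to $1$ in the Wasserstein distance.
\end{theorem}

The coupling may be arbitrarily weak and the time arbitrarily short. By Proposition \ref{prop-1d}, the restriction $d\ge2$ is necessary. Appendix \ref{app} shows that the conclusion persists if \eqref{bernoulli} is relaxed to an inequality in vacuum.

\begin{remark}
Theorem \ref{theorem1} excludes every smooth irrotational solution of \eqref{EP} and \eqref{bc} with positive density. Indeed, the spatial mean of such a velocity is constant in time. A Galilean transformation and a translation remove it without changing \eqref{bc}.
\end{remark}

The construction is as follows. Almost all of the matter leaves a plane at high speed and opens a void. A thin slab stays behind and splits into two heavy and two light sheets. The heavy sheets create a tidal field which compresses more strongly in the middle of the void than along the light sheets. In a regular solution, symmetry forces the central particle to stay at rest. We show that it could then lower the action by exchanging destinations with a particle of the light sheets. This last step is the obstruction of \cite{Loeper2}. What is new is its realization by a self-consistent field, starting from a uniform density.

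Our proof does not describe the singular set. It also does not cover the formulation of \cite{BFH} in which the initial time is the Big Bang, where the coefficients are singular.

\subsection{One dimensional flow}

\begin{proof}[Proof of Proposition \ref{prop-1d}]
Since $Y$ is monotone, $a$ and $y$ are locally Lipschitz functions of $(t,x)$ for $0<t<T$. Also, $y-a$ is bounded. The curves $x=(1-\theta)a+\theta y$ with $(a,y)$ fixed are integral curves of $w$. Differentiating along them gives
\[
w_t+ww_x=\ddot\theta\,(y-a)=g\,(x-a)\quad\text{a.e.}
\]
We have $dx=da+\theta\,d(y-a)$, so the integral of $y-a$ in $x$ over a period equals $\int_{-L}^L(Y-a)\,da=0$. Hence
\[
\phi=\int_0^xw\,dx',\qquad P=\int_0^x(a-x')\,dx'-\frac{w(t,0)^2}{2g}
\]
are periodic and satisfy (a). Statement (b) follows from $P_{xx}+1=a_x$.

For smooth positive $\rho_T$, take for $Y$ the inverse of a primitive of $\rho_T$, with the constant chosen so that $Y-a$ has mean zero. Then $X_1(t,\cdot)$ is a smooth diffeomorphism for $0\le t\le T$. We get a smooth solution after adding functions of $t$ to $\phi$ and $P$.
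\end{proof}

The remaining sections are arranged in the following way. Section \ref{sec2} contains the basic identity and the construction of $\rho_T$. There Theorem \ref{theorem1} is reduced to the nonexistence of a certain limiting flow, stated as Proposition \ref{prop-main}. In Section \ref{sec3}, we estimate the trajectories and the potential of such a flow. Section \ref{section4} determines the sign of the tidal field and completes the proof.

\section{Energy identity and Reduction to a limiting flow}\label{sec2}

\subsection{Cancellation of the coupling terms}

Let $\Om$ be a flat torus. By a \emph{flow} we mean a nonnegative Borel measure $\eta$ on $C([0,T];\Om)$ of total mass $|\Om|$. Its density $\rho(t)$ is the image of $\eta$ under $\gam\mapsto\gam(t)$, and $\Phi_\eta(t)$ is the solution of \eqref{poisson} with mean zero. Its action is
\[
\mA(\eta)=\frac12\int\!\!\int_0^T|\dot\gam|^2\,dt\,d\eta+\frac12\int_0^Tg\,\|\nabla\Phi_\eta\|_{L^2}^2\,dt\in[0,\infty].
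\]

\begin{lemma}\label{lem-id}
Let $\phi$ be Lipschitz on $[0,T]\times\Om$ and $C^1$ for $0<t<T$. Let $P$ and $\nabla P$ be bounded, and suppose that $\phi_t+\frac12|\nabla\phi|^2+gP=0$.
\begin{itemize}
\item[(a)] For every $H^1$ path $\gam$ and every $\tau\in[0,T]$,
\begin{equation}\label{path-id}
\int_0^\tau\Bigl(\frac{|\dot\gam|^2}2-gP(t,\gam)\Bigr)dt
=\bigl[\phi(t,\gam(t))\bigr]_{t=0}^{\tau}+\frac12\int_0^\tau|\dot\gam-\nabla\phi(t,\gam)|^2dt.
\end{equation}
\item[(b)] For every flow of finite action,
\begin{equation}\label{flow-id}
\mA(\eta)=\frac12\int\!\!\int_0^T|\dot\gam-\nabla\phi(t,\gam)|^2dt\,d\eta
+\frac12\int_0^Tg\,\|\nabla(\Phi_\eta-P)\|^2_{L^2}dt+K,
\end{equation}
where $K$ depends on $\eta$ only through $\rho(0)$ and $\rho(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (a) follows by differentiating $\phi(t,\gam(t))$. Integrating it with respect to $\eta$ amounts to testing the mass equation with $\phi$, and gives
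\begin{align*}
\frac12\int\!\!\int_0^T|\dot\gam|^2dt\,d\eta={}&\frac12\int\!\!\int_0^T|\dot\gam-\nabla\phi|^2dt\,d\eta\\
&+\Bigl[\int\phi\,d\rho\Bigr]_{t=0}^T+\int_0^Tg\int P\,d\rho\,dt.
\end{align*}
Testing the Poisson equation with $P$ gives, for a.e. $t$,
\[
\frac12\|\nabla\Phi_\eta\|^2_{L^2}=\frac12\|\nabla(\Phi_\eta-P)\|^2_{L^2}-\int P\,d\rho+\int_\Om\Bigl(P-\frac{|\nabla P|^2}2\Bigr)dx.
\]
Multiply this by $g$, integrate in $t$, and add. The two terms containing $\int P\,d\rho$ cancel, and \eqref{flow-id} follows.
\end{proof}

Lemma \ref{lem-id}(b) plays the role that \cite[Lemma 2.1(c)]{BDX} plays for subsonic flow. We do not claim the identity as new: it is a form of the convex duality in \cite{Loeper1}, and of the monotonicity argument of Lasry and Lions \cite{LaLi}.

We recall the superposition principle \cite[Theorem 8.2.1]{AGS}. A weakly continuous nonnegative solution of the continuity equation, with a bounded Borel velocity field, is the density of a flow concentrated on integral curves of that field. Thus every regular solution has an associated flow $\eta$. Since $\nabla\vphi$ is continuous, all paths in $\supp\eta$ are integral curves of $\nabla\vphi$.

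\begin{corollary}\label{cor-uniq}
The flow of a regular solution minimizes $\mA$ among all flows with the same end densities. Moreover, $(\rho,\nabla\vphi,\Phi)$ is uniquely determined by $\rho_T$, and so it inherits every invariance of $\rho_T$ under translations and coordinate reflections.
\end{corollary}

\begin{proof}
Minimality follows from \eqref{flow-id} with $(\phi,P)=(\vphi,\Phi)$. Let $(\hat\rho,\hat\vphi,\hat\Phi)$ be a second regular solution, with flow $\hat\eta$. Then $\mA(\hat\eta)=\mA(\eta)$. By \eqref{flow-id}, $\hat\Phi=\Phi$, and $\hat\eta$-almost every path is an integral curve of both $\nabla\vphi$ and $\nabla\hat\vphi$. As $\rho(0)=1$, the two fields agree at $t=0$, and we may assume $\vphi(0,\cdot)=\hat\vphi(0,\cdot)$.

By Peano's theorem, an integral curve of $\nabla\vphi$ passes through any given point $(\tau,x)$. Applying \eqref{path-id} to it, with $\vphi$ and with $\hat\vphi$, yields $\hat\vphi(\tau,x)\le\vphi(\tau,x)$. The opposite inequality follows in the same way.
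\end{proof}

\subsection{An exchange inequality}

From now on $\Om$ is two dimensional, and paths are lifted to $\R^2$ when convenient. For $m\in(0,1)$, set
\[
r(t)=m\,t(T-t)/T^2,
\]
and write $f^r(t,x)$ for the average of $f(t,\cdot)$ over the disc of radius $r(t)$ about $x$. Given lifted paths $\gam$ and $\hat\gam$, put $\mathbf p=\gam(0)-\hat\gam(0)$, $\mathbf q=\gam(T)-\hat\gam(T)$, and
\begin{equation}\label{swap}
\sigma=\bigl(\hat\gam_1+\lambda p_1,\ \gam_2-(1-\lambda)q_2\bigr),\qquad \hat\sigma=\gam+\hat\gam-\sigma.
\end{equation}
Then $\sigma$ joins $\gam(0)$ to $\hat\gam(T)$, and $\hat\sigma$ joins $\hat\gam(0)$ to $\gam(T)$.

\begin{lemma}\label{lem-ex}
There is a constant $C_0$, depending only on $g$ and $T$, such that any two integral curves $\gam,\hat\gam$ of the velocity of a regular solution satisfy
\begin{equation}\label{exchange}
\frac{\mathbf p\cdot\mathbf q}{T}+\int_0^Tg\bigl[\Phi^r(t,\gam)+\Phi^r(t,\hat\gam)-\Phi^r(t,\sigma)-\Phi^r(t,\hat\sigma)\bigr]dt\ge-C_0m^2.
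\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L$ denote the left-hand side of \eqref{path-id} with $P=\Phi$ and $\tau=T$. Since $r(0)=r(T)=0$, \eqref{path-id} gives
\[
\mathcal L(\gam)+\mathcal L(\hat\gam)\le\mathcal L(\sigma+r\zeta)+\mathcal L(\hat\sigma+r\zeta)\quad\text{for all }\zeta\in\R^2.
\]
Average over $|\zeta|<1$. On the right, this replaces $\Phi$ by $\Phi^r$, and adds at most $\int_0^T\dot r^2dt\le Cm^2$ to the kinetic energy of $\sigma$ and $\hat\sigma$. On the left, we use $\Phi\le\Phi^r+r^2/8$, which holds because $\Delta\Phi\ge-1$. Finally, \eqref{swap} gives
\[
\frac12\int_0^T\bigl(|\dot\sigma|^2+|\dot{\hat\sigma}|^2-|\dot\gam|^2-|\dot{\hat\gam}|^2\bigr)dt=\frac{\mathbf p\cdot\mathbf q}T.\qedhere
\]
\end{proof}

\subsection{The final density and the limiting flow}

The construction involves constants $h_0\in(0,1)$ and $S>2$. They will be fixed in Lemma \ref{lem-sign}, depending only on $g$ and $T$. Afterwards $m>0$ is taken small. Set
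\begin{equation}\label{param}
s=\frac S2,\qquad M=m^{1/64},\qquad \omega=M\log\frac1m.
\end{equation}
Let $L$ be the least multiple of $\pi$ with $L\ge m^{-6}$, and let
\[
\Om=(\R/2L\Z)\times(\R/2\pi\Z).
\]
We represent points of $\Om$ by $|x_1|\le L$, $|x_2|\le\pi$, and we call $\{|x_1|<m\}$ the \emph{slab}. Unless stated otherwise, the positive constants $C$ and $c$ depend only on $g,T,h_0$ and $S$.

Let $Y$ be the odd function, with $Y(a)-a$ of period $2L$, given by
\[
Y=s\ \text{ on }(0,Mm),\qquad Y=S\ \text{ on }(Mm,m),\qquad Y=L\ \text{ on }(m,L].
\]
Let $X_1,w,\phi,P$ be the corresponding functions of Proposition \ref{prop-1d}. Next, let $Z$ be the odd function, with $Z(h)-h$ of period $2\pi$, given by
\begin{equation}\label{Z}
Z'(h)=N\min\Bigl\{1,\frac{(|h|-h_0)_+}{h_0}\Bigr\}\Bigl(1+\frac{\cos h}2\Bigr)\quad\text{for }|h|\le\pi,
\end{equation}
where $N$ is determined by $Z(\pi)=\pi$. Then $Z\in C^{1,1}$, $Z=0$ on $[-h_0,h_0]$, and
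\begin{equation}\label{Zlow}
|Z(h)|\ge c\,(|h|-h_0)_+^2\quad\text{for }|h|\le\pi.
\end{equation}
Set $X_2(t,h)=\lambda h+(1-\lambda)Z(h)$. Since $\der_hX_2\ge\lambda$, the image of $dh$ under $X_2(t,\cdot)$ has a density $\varrho(t,\cdot)\le1/\lambda$ for $t<T$. Its Fourier coefficients satisfy
\begin{equation}\label{parseval}
\varrho_k(t)=\frac1{2\pi}\int_{-\pi}^\pi\cos\bigl(kX_2(t,h)\bigr)dh,\qquad\sum_{k\ge1}\varrho_k^2\le\frac1\lambda.
\end{equation}

The \emph{comparison flow} $\tilde\eta$ is the image of Lebesgue measure on $\Om$ under the map which sends $x$ to the path
\[
t\mapsto\begin{cases}(X_1(t,x_1),X_2(t,x_2))&\text{if }|x_1|<m,\\ (X_1(t,x_1),x_2)&\text{otherwise.}\end{cases}
\]
Let $\mu$ be its density at time $T$. This measure is even in $x_1$ and in $x_2$, and it is carried by the lines $x_1=\pm s,\pm S,L$. It has atoms of mass $2h_0Mm$ at $(\pm s,0)$, and of mass $2h_0(1-M)m$ at $(\pm S,0)$.

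For a flow $\eta$, let $\bar\Phi_\eta$ be the average of $\Phi_\eta$ in $x_2$. Expanding in Fourier series in $x_2$, one finds
\begin{equation}\label{green}
\Phi_\eta^\perp(t,x):=\Phi_\eta-\bar\Phi_\eta=\int\mG_L(x-\gam(t))\,d\eta,
\end{equation}
where $\mG_L(x)=\sum_{j\in\Z}\mG(x_1+2jL,x_2)$ and
\[
\mG(x)=-\frac1{2\pi}\sum_{k\ge1}\frac{e^{-k|x_1|}}k\cos kx_2=\frac1{2\pi}\log\bigl|1-e^{-|x_1|+ix_2}\bigr|.
\]
The last expression shows that, for $|x_2|\le\pi$,
\begin{equation}\label{Gbounds}
|\nabla\mG|\le\frac C{|x_2|},\qquad|\der_2^2\mG|\le\frac C{x_2^2}.
\end{equation}
The field of the heavy sheets will be described by
\begin{equation}\label{Q}
\begin{split}
Q(t,x)&=\sum_\pm\int_{-\pi}^\pi\mG\bigl(x_1\mp\theta S,\,x_2-X_2(t,h)\bigr)dh\\
&=-\sum_{k\ge1}\frac{\varrho_k}k\cos kx_2\,\bigl(e^{-k|x_1-\theta S|}+e^{-k|x_1+\theta S|}\bigr),
\end{split}
\end{equation}
and its effect on the action by
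\begin{equation}\label{F}
F(h,y)=\int_0^Tg(t)\,Q(t,\theta y,\lambda h)\,dt.
\end{equation}
Neither $Q$ nor $F$ depends on $m$, and $F$ is even in each variable.

\begin{lemma}\label{lem-comp}
The following estimates hold:
\begin{itemize}
\item[(a)] $|Q(t,x)-Q(t,\hat x)|\le C\lambda^{-1/2}|x-\hat x|^{1/4}$, and hence $F$ is H\"older continuous with exponent $1/4$;
\item[(b)] $\int_0^T\|\nabla(\Phi_{\tilde\eta}-P)\|_{L^2}^2dt\le Cm^2$, and hence $\mA(\tilde\eta)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{parseval}, $\sum_k|\varrho_k|k^{-3/4}\le C\lambda^{-1/2}$. Together with \eqref{Q}, this gives (a).

By Proposition \ref{prop-1d}(b), $\nabla(\Phi_{\tilde\eta}-P)=\nabla\Phi^\perp_{\tilde\eta}$. Only the paths starting in the slab contribute to \eqref{green}, since the others are uniformly distributed in $x_2$. Thus
\[
|\Phi^\perp_{\tilde\eta}|\le Cm\sum_k\frac{|\varrho_k|}k\le Cm\lambda^{-1/2}.
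\]
These paths have total mass $4\pi m$. Testing the Poisson equation with $\Phi^\perp_{\tilde\eta}$ therefore gives $\|\nabla\Phi^\perp_{\tilde\eta}\|^2_{L^2}\le Cm^2\lambda^{-1/2}$, which proves (b).
\end{proof}

Let $o$ denote the path which rests at the origin.

\begin{definition}\label{def-adm}
A flow $\eta$ on $\Om$ is called admissible if
\begin{itemize}
\item[(i)] $\rho(0)=1$, $\rho(T)=\mu$, and $\eta$ is invariant under $x_1\mapsto-x_1$;
\item[(ii)] $\mA(\eta)\le\mA(\tilde\eta)$;
\item[(iii)] \eqref{exchange} holds, with $\Phi=\Phi_\eta$, for all lifts of all $\gam,\hat\gam\in\supp\eta\cup\{o\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop-main}
The constants $h_0$ and $S$ can be chosen so that no admissible flow exists when $m$ is sufficiently small.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem1}, assuming Proposition \ref{prop-main}]
Fix $h_0,S,m$ as in Proposition \ref{prop-main}. For $\eps>0$, the function $\mu_\eps=e^{\eps\Delta}\mu$ on $\Om$ is real analytic and positive, with mean one. We claim that, for all small $\eps$, there is no regular solution on $\Om$ with final density $\mu_\eps$.

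Suppose that there are such solutions $(\rho_j,\vphi_j,\Phi_j)$ for a sequence $\eps_j\to0$. By Corollary \ref{cor-uniq}, $\nabla\vphi_j$ is symmetric under reflection in $x_1$ and in $x_2$. Hence $\nabla\vphi_j(t,0)=0$, so $o$ is an integral curve. We may also take the associated flows $\eta_j$ to be invariant under $x_1\mapsto-x_1$.

Add $\sqrt{2\eps_j}\,(t/T)\zeta$ to the paths of $\tilde\eta$, where $\zeta$ is an independent standard Gaussian vector. The resulting flow has end densities $1$ and $\mu_{\eps_j}$. Its kinetic energy exceeds that of $\tilde\eta$ by $O(\eps_j)$. Its potential is a convolution of $\Phi_{\tilde\eta}$ with a probability measure, so its field energy is no larger. By Corollary \ref{cor-uniq},
\[
\limsup_j\mA(\eta_j)\le\mA(\tilde\eta).
\]
The bound on the kinetic energy makes the sequence $\eta_j$ tight, so a subsequence converges weakly to a flow $\eta$. Both terms of $\mA$ are lower semicontinuous. Thus $\eta$ satisfies (i) and (ii) of Definition \ref{def-adm}.

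Every path in $\supp\eta$ is a uniform limit of paths in $\supp\eta_j$. For $0<t<T$, the function $\Phi_j^r(t,\cdot)$ is the convolution of $\rho_j(t)$ with a continuous kernel, which is bounded by a constant times $\log(1/r(t))$. Hence it converges uniformly to $\Phi^r_\eta(t,\cdot)$. By dominated convergence, \eqref{exchange} passes to the limit. So $\eta$ is admissible, which contradicts Proposition \ref{prop-main} and proves the claim.

Fix a small $\eps$ and any integer $n\ge1$, and set
\[
\rho_T(x)=\mu_\eps(2nLx_1,2nLx_2)\quad\text{for }x\in\T^d.
\]
This is well defined because $L\in\pi\Z$. By Corollary \ref{cor-uniq}, a regular solution with this final density would be independent of $x_3,\dots,x_d$ and have the periods of $\rho_T$. The equations are invariant under
\[
(\rho,\vphi,\Phi)(t,x)\mapsto(\rho,R^2\vphi,R^2\Phi)(t,x/R).
\]
Taking $R=2nL$, we would get a regular solution on $\Om$ with final density $\mu_\eps$, which is impossible. Finally, $\rho_T\to1$ in the Wasserstein distance as $n\to\infty$.
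\end{proof}

\section{Estimates for trajectories and gravitational potential}\label{sec3}

Throughout this section, $m$ is small, $\eta$ is an admissible flow, and $\Phi=\Phi_\eta$. The mass of a set of paths means its $\eta$-measure. If a path starts at $(m\xi,h)$ and ends at $(y,0)$, we call $(\xi,h,y)$ its \emph{label}. The label of $o$ is $(0,0,0)$. Our aim is to turn \eqref{exchange} into an inequality between labels.

\begin{proposition}\label{prop-label}
There is a set $\Gam_*$ of paths, invariant under $x_1\mapsto-x_1$, whose labels satisfy $|\xi|\le1$, $|h|\le h_0$ and $y\in\{\pm s,\pm S\}$, and which has the following properties:
\begin{itemize}
\item[(a)] apart from a set of mass $Cm^{9/8}$, it contains all paths that start in $[-m,m]\times[-h_0,h_0]$, and all paths that end at $(\pm s,0)$ or $(\pm S,0)$;
\item[(b)] the labels $(\xi,h,y)$ and $(\hat\xi,\hat h,\hat y)$ of any two paths in $\Gam_*\cup\{o\}$ satisfy
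\begin{equation}\label{star}
\kappa(\xi-\hat\xi)(y-\hat y)+F(h,y)+F(\hat h,\hat y)-F(h,\hat y)-F(\hat h,y)\ge-C\omega.
\end{equation}
\end{itemize}
\end{proposition}

We first derive an energy estimate from Lemma \ref{lem-id}. It locates all trajectories outside a set of small mass, and this in turn determines the potential.

\subsection{Energy estimate}

Define the transversal velocity $u$ by
\[
u(t,X_2(t,h))=\frac{Z(h)-h}T,
\]
and set $\psi=\int_0^{x_2}u\,dx_2'$. Then $\psi$ is periodic and Lipschitz, it is $C^1$ for $t<T$, and $\psi_t+\frac12u^2=0$. Moreover,
\begin{equation}\label{onesided}
\der_2u=\frac{Z'-1}{T+t(Z'-1)}\le C.
\end{equation}
For a path $\gam$, put
\[
e_1(\gam)=\int_0^T|\dot\gam_1-w(t,\gam_1)|^2dt,\qquad e_2(\gam)=\int_0^T|\dot\gam_2-u(t,\gam_2)|^2dt.
\]
Let $\Gam_{in}$ be the set of paths that start in the slab, and let $\Gam_{out}$ be its complement. Write $\Lambda(t)=\log(1/r(t))$. Then $\Lambda\ge1$, and $\|\Lambda\|_{L^3(0,T)}\le C\log(1/m)$.

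\begin{lemma}\label{lem-energy}
The flow $\eta$ has the following properties:
\begin{itemize}
\item[(a)] the paths in $\Gam_{out}$ that do not end on the line $x_1=L$ have mass at most $Cm^3$, and so do the paths in $\Gam_{in}$ that end on this line;
\item[(b)] $\displaystyle\int_0^T\Lambda(t)\int_{\Gam_{out}}e^{-|\gam_1(t)|}d\eta\,dt\le Cm^2$;
\item[(c)] $\displaystyle\int_{\Gam_{in}}(e_1+e_2)\,d\eta\le Cm^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Step 1. Apply \eqref{flow-id}, with the one dimensional pair $(\phi,P)$, to both $\eta$ and $\tilde\eta$. The constants $K$ agree, and $e_1=0$ on the paths of $\tilde\eta$. By Definition \ref{def-adm}(ii) and Lemma \ref{lem-comp}(b),
\begin{equation}\label{basic}
\int\Bigl(e_1+\int_0^T\dot\gam_2^2\,dt\Bigr)d\eta\le\int_{\Gam_{in}}\int_0^T\dot\gam_2^2\,dt\,d\tilde\eta+Cm^2.
\end{equation}
In particular $\int e_1\,d\eta\le Cm$.

Step 2. Put $\ell=L-m$, and consider a path with $|\gam_1(0)|=m+\delta$, where $0<\delta\le\ell$. Set
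\[
z(t)=|\gam_1(t)|-m,\qquad\bar z(t)=(1-\theta)\delta+\theta\ell.
\]
We claim that
\begin{equation}\label{dich}
\text{either}\quad z\ge\bar z/2\ \text{ on }[0,T],\qquad\text{or}\quad e_1(\gam)\ge c\,\delta\ell.
\end{equation}
By the definition of $w$,
\[
w(t,m+z)=\dot\theta\min\Bigl\{\frac z\theta,\frac{\ell-z}{1-\theta}\Bigr\}\quad\text{for }\theta(S-m)\le z\le\ell.
\]
In this range, $w(t,m+z)/z$ is nonincreasing in $z$, and $w(t,m+\bar z)=\dot{\bar z}$.

Suppose that the first alternative fails. Then there is a time interval on which $\chi=z/\bar z$ passes from $1$ to $1/2$ and stays between these values. On this interval, $z$ lies in the above range, so
\[
\dot\chi\ge-\frac{|\dot\gam_1-w(t,\gam_1)|}{\bar z}.
\]
It follows that
\[
\frac14\le e_1\int_0^T\frac{dt}{\bar z^2}\le Ce_1\int_0^1\frac{d\theta}{((1-\theta)\delta+\theta\ell)^2}=\frac{Ce_1}{\delta\ell},
\]
which proves \eqref{dich}.

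We treat $\delta\le L^{-1/2}$ and $\delta>L^{-1/2}$ separately, and use $\int e_1d\eta\le Cm$ in the second case. This shows that the paths in $\Gam_{out}$ which violate the first alternative have mass at most $CL^{-1/2}\le Cm^3$. The remaining paths satisfy
\[
|\gam_1(t)|\ge\tfrac14\bigl(\delta+\theta(t)\ell\bigr).
\]
Since $\ell/4>S$, they end on $x_1=L$. This gives the first half of (a). The second half follows because the mass of $\Gam_{out}$ equals the $\mu$-measure of that line. The integral in (b) is bounded by
\[
Cm^3\|\Lambda\|_{L^1}+C\int_0^T\Lambda e^{-cLt}dt\le C\bigl(m^3+L^{-1/2}\bigr)\|\Lambda\|_{L^2}\le Cm^2.
\]

Step 3. By \eqref{path-id}, applied with $\psi$ and zero potential,
\[
\int_0^T\dot\gam_2^2\,dt=e_2(\gam)+2\psi(T,\gam_2(T))-2\psi(0,\gam_2(0)).
\]
On $\Gam_{in}$, we have $e_2=0$ for the paths of $\tilde\eta$. The restrictions of $\eta$ and $\tilde\eta$ to $\Gam_{in}$ have the same initial density. By (a), their final densities differ by at most $Cm^3$ in total variation. Since $\psi$ is bounded, (c) follows from \eqref{basic}.
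\end{proof}

\subsection{Uniform estimate of trajectories}

Call a path \emph{good} if it belongs to $\Gam_{in}\cap\supp\eta$, ends on one of the lines $x_1=\pm s,\pm S$, and satisfies $e_1+e_2\le m^{1/2}$. By Lemma \ref{lem-energy},
\begin{equation}\label{badmass}
\eta(\{\gam\in\Gam_{in}:\gam\text{ is not good}\})\le Cm^{3/2}.
\end{equation}

\begin{lemma}\label{lem-traj}
Let $\gam$ be a good path, lifted so that $|\gam_1(0)|<m$ and $h=\gam_2(0)\in[-\pi,\pi]$. Then $y=\gam_1(T)\in\{\pm s,\pm S\}$, and
\[
\bigl|\gam(t)-(\theta y,X_2(t,h))\bigr|\le Cm^{1/4}\quad\text{for }0\le t\le T.
\]
\end{lemma}

\begin{proof}
By \eqref{onesided},
\[
\frac d{dt}|\gam_2-X_2|\le C|\gam_2-X_2|+|\dot\gam_2-u(t,\gam_2)|.
\]
Gronwall's inequality gives the estimate for $\gam_2$.

For $\gam_1$, take first the lift with $y=\gam_1(T)\in\{\pm s,\pm S\}$. In the region $|x_1|\le m+\theta\ell$, we have $w=(\dot\theta/\theta)(x_1-a)$ with $|a|\le m$. So, while $\gam$ is in this region,
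\[
\Bigl|\frac d{dt}\frac{\gam_1}\theta\Bigr|\le\frac{|\dot\gam_1-w|}\theta+\frac{m\dot\theta}{\theta^2}.
\]
Integrating backward from $T$, and using $\int_t^T\theta^{-2}dt'\le C/t$, we get
\begin{equation}\label{back}
|\gam_1(t)-\theta(t)y|\le Cm^{1/4}\sqrt t+m.
\end{equation}
For $t\ge t_1:=L^{-3/2}$, we have $\theta(\ell-S)\ge cL^{1/4}\sqrt t$. Thus \eqref{back} keeps $\gam$ strictly inside the region, and by continuity it holds on all of $[t_1,T]$.

On $[0,t_1]$, we use $|w|\le CL$ to see that $\gam_1$ varies by at most $CL^{-1/2}$. This proves the estimate. It also shows that the lift just used is the one in the statement.
\end{proof}

\subsection{Estimate of the potential}

\begin{lemma}\label{lem-pot}
The two parts of $\Phi=\bar\Phi+\Phi^\perp$ satisfy
\begin{align}
\label{planar}
&\int_0^T\operatorname*{ess\,sup}_{|x_1|\le3S}|\der_1\bar\Phi+x_1|\,dt\le Cm,\\
\label{perp}
&\int_0^T\sup_{|x_1|\le2S}|(\Phi^\perp)^r-mQ|\,dt\le Cm\omega.
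\end{align}
\end{lemma}

\begin{proof}
Since $\rho$ is even in $x_1$, the Poisson equation gives
\[
|\der_1\bar\Phi+x_1|=\frac1{4\pi}\,\eta\bigl(\{|\gam_1(t)|\le|x_1|\}\bigr)\quad\text{for a.e. }x_1.
\]
The set $\Gam_{in}$ has mass $4\pi m$. So \eqref{planar} follows from Lemma \ref{lem-energy}(b).

To prove \eqref{perp}, we use \eqref{green} and the bounds
\begin{equation}\label{kernel}
|\mG^r(x)|+|\mG_L^r(x)|\le C\Lambda e^{-|x_1|}\quad\text{for }|x_1|\le L.
\end{equation}
By Lemma \ref{lem-energy}(b), the paths in $\Gam_{out}$ contribute at most $Cm^2$ to \eqref{perp}.

Let $\Gam_H$ be the set of good paths with $y=\pm S$. The lines $x_1=\pm s$ have $\mu$-measure $4\pi Mm$. Together with \eqref{badmass}, this shows that $\Gam_{in}\setminus\Gam_H$ has mass at most $CMm$. By \eqref{kernel}, its contribution is at most $Cm\omega$.

It remains to treat $\Gam_H$. By symmetry, the paths of $\Gam_H$ with $y=S$ and those with $y=-S$ give the same distribution $\nu$ of $h=\gam_2(0)$. As $\rho(0)=1$, we have $\nu\le m\,dh$. The measure $m\,dh-\nu$ has total mass at most $CMm$. We now make four replacements in $\int_{\Gam_H}\mG_L^r(x-\gam(t))\,d\eta$.

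First, replace $\mG_L$ by $\mG$. The error is at most $Cme^{-L}$.

Second, replace $\gam(t)$ by $(\theta y,X_2(t,h))$. Suppose that the distance from $x_2$ to $X_2(t,h)$ on the circle is at least $m^{1/8}$. Then the kernel changes by at most $Cm^{1/8}$, by \eqref{Gbounds} and Lemma \ref{lem-traj}. The other values of $h$ form a set of length at most
\[
\min\{2\pi,2m^{1/8}/\lambda\}\le Cm^{1/16}\lambda^{-1/2},
\]
and on it we use \eqref{kernel}. The total error is at most $Cm\cdot m^{1/16}\lambda^{-1/2}\Lambda$.

Third, replace $\nu$ by $m\,dh$. The error is at most $CMm\Lambda$, and the result is $mQ^r$.

Fourth, replace $Q^r$ by $Q$. By Lemma \ref{lem-comp}(a), the error is at most $Cm^{5/4}\lambda^{-1/2}$.

By \eqref{param}, each of these errors has time integral at most $Cm\omega$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-label}}

Let $\Gam_*$ be the set of good paths which have $|\gam_2(0)|\le h_0$ and end at $(\pm s,0)$ or $(\pm S,0)$. It is invariant under $x_1\mapsto-x_1$.

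The paths ending at these four points have mass $4h_0m$. By Lemma \ref{lem-energy}(a) and \eqref{badmass}, all but a mass $Cm^{3/2}$ of them are good. For a good one, Lemma \ref{lem-traj} gives $|Z(h)|\le Cm^{1/4}$, so $|h|\le h_0+Cm^{1/8}$ by \eqref{Zlow}. Since $\rho(0)=1$, those with $|h|>h_0$ have mass at most $Cm^{9/8}$. Thus
\[
\eta(\Gam_*)\ge4h_0m-Cm^{9/8}.
\]
The rectangle $[-m,m]\times[-h_0,h_0]$ also has area $4h_0m$. This proves (a).

Now let $\gam,\hat\gam\in\Gam_*\cup\{o\}$. We have $X_2(t,h)=\lambda h$ for $|h|\le h_0$. So, with the lifts of Lemma \ref{lem-traj},
\[
p_1=m(\xi-\hat\xi),\qquad q_1=y-\hat y,\qquad q_2=0.
\]
Moreover, $\gam,\hat\gam,\sigma,\hat\sigma$ lie within $Cm^{1/4}$ of
\[
(\theta y,\lambda h),\qquad(\theta\hat y,\lambda\hat h),\qquad(\theta\hat y,\lambda h),\qquad(\theta y,\lambda\hat h),
\]
respectively. By \eqref{perp} and Lemma \ref{lem-comp}(a), the contribution of $\Phi^\perp$ to \eqref{exchange} is
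\[
m\bigl[F(h,y)+F(\hat h,\hat y)-F(h,\hat y)-F(\hat h,y)\bigr]+O(m\omega).
\]

For $\bar\Phi$, note that $\sigma_1=\hat\gam_1+\lambda p_1$, $\hat\sigma_1=\gam_1-\lambda p_1$ and $|p_1|\le2m$. By \eqref{planar}, we may replace $\bar\Phi^r$ by $-x_1^2/2$ with an error $O(m^2)$. The contribution of $\bar\Phi$ is therefore
\[
-p_1\int_0^Tg\lambda\,(\gam_1-\hat\gam_1)\,dt+O(m^2)=-p_1q_1\int_0^Tg\lambda\theta\,dt+O(m^{5/4}).
\]
By \eqref{theta},
\[
\int_0^Tg\lambda\theta\,dt=\int_0^T\lambda\ddot\theta\,dt=\frac1T-\kappa.
\]
Inserting these expressions into \eqref{exchange} and dividing by $m$, we obtain \eqref{star}. \qed

\section{Proof of Proposition \ref{prop-main}}\label{section4}

The following lemma fixes the geometry. Its first part expresses the failure of the condition of \cite{MTW} in the void.

\begin{lemma}\label{lem-sign}
There are $h_0\in(0,1)$ and $S>2$, depending only on $g$ and $T$, such that
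\begin{equation}\label{sign}
D(h):=F(h,s)+F(0,0)-F(h,0)-F(0,s)\le-c\,h^2\quad\text{for }|h|\le h_0.
\end{equation}
Furthermore, for every $y\in\R$,
\begin{equation}\label{second}
|F(h,y)-F(0,y)|\le Ch^2\quad\text{for }|h|\le h_0/2.
\end{equation}
\end{lemma}

\begin{proof}
Step 1. Put $b(h)=Z(h)-h$, and
\[
c_k=-\frac1{2\pi}\int_{-\pi}^\pi b'(h)\cos kh\,dh.
\]
By \eqref{Z}, $b'\to\frac12\cos h$ in $L^2(-\pi,\pi)$ as $h_0\to0$. By Bessel's inequality, we can fix $h_0\in(0,1)$ so that
\[
\Bigl|c_1+\frac14\Bigr|+\sum_{k\ge2}\frac{|c_k|}k\le\frac1{16}.
\]
Let $J(z)=(1-\cos z)/z^2$. We have $0\le J\le1/2$, and $J\ge1/3$ on $[-1,1]$. Hence
\begin{equation}\label{limit-sign}
\sum_{k\ge1}\frac{c_k}kJ(kh)\le-\frac1{12}+\frac1{32}<0\quad\text{for }|h|\le h_0.
\end{equation}

Step 2. In this step the constants do not depend on $S$. Since $\der_hX_2=1+(t/T)b'$ and $\int_{-\pi}^\pi\cos(kX_2)\,\der_hX_2\,dh=0$, we have
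\[
\frac{\varrho_k(t)}t=-\frac1{2\pi T}\int_{-\pi}^\pi b'\cos(kX_2)\,dh\longrightarrow\frac{c_k}T\quad\text{as }t\to0.
\]
For $t\le T/2$, the function $b'/\der_hX_2$ is Lipschitz in $h$, uniformly in $t$. An integration by parts then gives $|\varrho_k(t)|\le Ct/k$.

By \eqref{Q} and \eqref{F}, with $s=S/2$,
\[
\frac{D(h)}{h^2}=\sum_{k\ge1}\int_0^Tg\,k\varrho_k\,\lambda^2J(k\lambda h)\,E(k\theta S)\,dt,
\qquad E(z)=e^{-z/2}\bigl(1-e^{-z/2}\bigr)^2.
\]
Since $|\varrho_k|\le1$, the part $t\ge T/2$ is $O(e^{-cS})$. In the remaining part, substitute $t=\tau/(kS)$. After multiplication by $S^2$, it becomes
\[
\sum_{k\ge1}\frac1k\int_0^{kST/2}g(t)\,\frac{\varrho_k(t)}t\,\lambda^2J(k\lambda h)\,\tau E\Bigl(\frac{\theta(t)}t\tau\Bigr)d\tau.
\]
The $k$-th term has its integrand, including the factor $1/k$, bounded by $Ck^{-2}\tau e^{-c\tau}$. For fixed $k$ and $\tau$, the integrand converges as $S\to\infty$, uniformly in $|h|\le h_0$. Therefore
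\[
\frac{S^2D(h)}{h^2}\longrightarrow\frac{g(0)}T\int_0^\infty\tau E(\kappa\tau)\,d\tau\ \sum_{k\ge1}\frac{c_k}kJ(kh),
\]
uniformly in $0<|h|\le h_0$. In view of \eqref{limit-sign}, we can fix $S$ so large that \eqref{sign} holds.

Step 3. The kernel $\mG$ has mean zero in $x_2$, so
\[
Q(t,x)=\sum_\pm\int_{-\pi}^\pi\mG(x_1\mp\theta S,x_2-z)\Bigl(\varrho(t,z)-\frac1\lambda\Bigr)dz.
\]
The last factor is bounded by $1/\lambda$, and it vanishes for $|z|<\lambda h_0$. By \eqref{Gbounds},
\[
|\der_2^2Q|\le\frac C{\lambda^2}\quad\text{for }|x_2|\le\lambda h_0/2.
\]
Since $Q$ is even in $x_2$, \eqref{second} follows from \eqref{F}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Fix $h_0$ and $S$ as in Lemma \ref{lem-sign}. Suppose that $m$ is small and that $\eta$ is an admissible flow. Let $\Gam_*$ be as in Proposition \ref{prop-label}, and call a path in $\Gam_*$ \emph{light} if it ends at $(\pm s,0)$.

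Step 1. By Proposition \ref{prop-label}(a), the pairs $(\xi,h)$ arising from $\Gam_*$ fill $[-1,1]\times[-h_0,h_0]$ up to a set of area $Cm^{1/8}$. So for each $h\in[-h_0,h_0]$ there is a path in $\Gam_*$ whose pair lies within $Cm^{1/16}$ of $(0,h)$. Let $y(h)\in\{s,S\}$ be the absolute value of its third label entry.

Recall that $\Gam_*$ is symmetric, that $F$ is H\"older continuous with exponent $1/4$, and that $m^{1/64}\le\omega$. Hence \eqref{star} remains true, with a larger constant, if one of the two labels is replaced by $(0,h,y(h))$ or $(0,h,-y(h))$.

If $y(h)=s$, we apply \eqref{star} to $(0,h,s)$ and $(0,0,0)$, and get $D(h)\ge-C\omega$. By \eqref{sign}, there is thus a constant $C_1$ such that
\begin{equation}\label{heavy}
y(h)=S\quad\text{whenever }h_*:=C_1\sqrt\omega\le|h|\le h_0.
\end{equation}
For small $m$, we have $h_*\le h_0/2$.

Step 2. Let $(\xi,h,y)$ be the label of a light path. By symmetry, we may assume $y=s$. Put $\hat h=h$ if $|h|\ge h_*$, and $\hat h=h_*$ otherwise. By \eqref{heavy}, we can apply \eqref{star} to $(\xi,h,s)$ and $(0,\hat h,\pm S)$. The terms containing $F$ cancel if $\hat h=h$, and otherwise their sum is $O(\omega)$ by \eqref{second}. Therefore
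\[
\kappa\xi(s-S)\ge-C\omega\qquad\text{and}\qquad\kappa\xi(s+S)\ge-C\omega,
\]
so that $|\xi|\le C\omega$. Next, apply \eqref{star} to $(\xi,h,s)$ and $(0,0,0)$. By \eqref{sign},
\[
c\,h^2\le-D(h)\le\kappa\xi s+C\omega\le C\omega.
\]

Step 3. We have shown that every light path starts in the rectangle
\[
|x_1|\le Cm\omega,\qquad|x_2|\le C\sqrt\omega.
\]
Since $\rho(0)=1$, the light paths have mass at most $Cm\omega^{3/2}$. On the other hand, by Proposition \ref{prop-label}(a), their mass is at least $4h_0Mm-Cm^{9/8}\ge2h_0Mm$. Consequently
\[
M\le CM^{3/2}\Bigl(\log\frac1m\Bigr)^{3/2}.
\]
As $M=m^{1/64}$, this is false for small $m$. The proof of Proposition \ref{prop-main}, and hence of Theorem \ref{theorem1}, is complete.
\end{proof}

\appendix

\section{Bernoulli's law in vacuum}\label{app}

Variational solutions satisfy Bernoulli's law only where there is matter, and an inequality elsewhere. This extra freedom does not restore the continuity of the velocity.

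\begin{proposition}
Suppose that $(\rho,\vphi,\Phi)$ satisfies all conditions of Definition \ref{def-reg}, except that \eqref{bernoulli} is replaced by
\[
\mathcal R:=-\vphi_t-\tfrac12|\nabla\vphi|^2-g\Phi\ge0,\qquad\rho\,\mathcal R=0\ \text{ a.e.}
\]
Then $\mathcal R\equiv0$. Hence no such triple exists for the density $\rho_T$ of Theorem \ref{theorem1}.
\end{proposition}

\begin{proof}
Let $\eta$ be given by the superposition principle. As $\mathcal R$ is continuous, it vanishes along every path in $\supp\eta$. These paths form a compact set. Since $\rho(0)=1$, one of them starts from each point $x$.

The identity \eqref{path-id}, with $(\phi,P)=(\vphi,\Phi)$, now holds with the additional nonnegative term $\int_0^\tau\mathcal R(t,\gam)\,dt$ on the right. So each path in $\supp\eta$ minimizes the left-hand side of \eqref{path-id} among paths with the same endpoints. It therefore solves
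\[
\ddot\gam=-g\nabla\Phi(t,\gam),\qquad\gam(0)=x,\qquad\dot\gam(0)=\nabla\vphi(0,x).
\]
Because $\rho$ is bounded, $\nabla\Phi$ is log-Lipschitz in $x$, uniformly in $t$. By Osgood's criterion, the solution $\gam_x$ is unique and depends continuously on $x$. For each $t$, the map $x\mapsto\gam_x(t)$ is thus homotopic to the identity of the torus, and so it is onto. Hence $\mathcal R$ vanishes everywhere.
\end{proof}

\end{document}
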